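\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof of conditional restricted isometry for the Paley matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandeira, Mixon and Moreira showed that a conjectured discrepancy bound for the Paley graph makes the Paley matrix a restricted isometry beyond the square-root bottleneck.
We give a short proof of their theorem that avoids flat RIP.
It applies Gershgorin's bound to the square of a matrix of Legendre symbols, whose absolute row sums can be computed exactly after an inversion of the projective line.
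The proof also removes a logarithmic factor and one of the two constraints on the sparsity exponent.
\end{abstract}

\maketitle

\section{Introduction}

Given real numbers $K\geq1$ and $\delta\geq0$, we say that an $M\times N$ matrix $\Phi$ has the \textit{$(K,\delta)$-restricted isometry property (RIP)} if
\[
\big|\|\Phi x\|^2-\|x\|^2\big|\leq\delta\|x\|^2
\]
for all $x\in\R^N$ supported on at most $K$ coordinates, the norm being Euclidean.
For small $\delta$, this property allows a sparse vector $x$ to be recovered efficiently from $\Phi x$~\cite{Candes}.
Random matrices achieve it with $K$ within logarithmic factors of $M$~\cite{BDDW}.
For explicit matrices, the standard tool is Gershgorin's bound applied to the Gram matrix, and this stops at $K=O(\sqrt M)$ when $N\geq2M$.
Bourgain, Dilworth, Ford, Konyagin and Kutzarova~\cite{BDFKK} were the first to pass this square-root bottleneck, and K\"ummerle and Mixon~\cite{KM} recently reached $K=M^{2/3-o(1)}$.

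The \textit{Paley matrix} is conjectured to do about as well as a random matrix~\cite{BFMW}, but it is not known even to pass the bottleneck~\cite[Conjecture~29]{Open}.
Bandeira, Mixon and Moreira~\cite{BMM} proved that it does so if the induced subgraphs of the Paley graph have small discrepancy.
Their proof has three stages.
A case analysis turns the discrepancy hypothesis into a bound for character sums over pairs of disjoint sets.
A separate estimate for the last column of the matrix then yields the property known as flat RIP.
Finally, a multiscale theorem from~\cite{BDFKK,BFMW} converts flat RIP into RIP.
Satake's version for all odd primes~\cite{Satake}, which assumes a two-set form of the hypothesis, has the same three stages.

In this note we replace all three by one identity, equation~\eqref{eq_rowsum} below.
Take a principal submatrix of the Gram matrix, set its diagonal to zero, and square it.
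After rescaling, the absolute values of the off-diagonal entries in any row add up to exactly the difference of two of the sums that the hypothesis controls.
Gershgorin's bound then finishes the proof.
The only other outside fact we need is the value of the quadratic Gauss sum.

Both ideas behind the proof have precedents.
Nikiforov~\cite[Theorem~1]{Nikiforov} used the absolute row sums of $A^*A$ to bound the spectral norm of a general matrix $A$ in terms of its cut norm, and traces of even powers were proposed as a route to the RIP in~\cite[Section~4]{BFMW}.
Nikiforov's inequality, combined with polarization and an estimate for the last column, would give our Proposition~\ref{prop_rip} up to a constant factor.
These steps are made unnecessary by the second idea, the classical projective symmetry of the Paley two-graph (see~\cite{Taylor}).
We prove the instance that we use in Lemma~\ref{lemma_inversion}.

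\section{The Paley matrix}

In what follows, $p\equiv1\bmod4$ is prime and $\chi$ is the Legendre symbol on $\F_p$, with $\chi(0)=0$.
Thus $\chi$ is multiplicative, and $\chi(-a)=\chi(1/a)=\chi(a)$ for $a\neq0$.
Two elements $a,b\in\F_p$ are adjacent in the \textit{Paley graph} when $\chi(a-b)=1$.
We measure the discrepancy of a set $T\subseteq\F_p$ by
\[
q(T):=\sum_{a,b\in T}\chi(a-b).
\]

The \textit{Paley matrix} $\Phi$ has its rows indexed by the $M=(p+1)/2$ squares in $\F_p$, including $0$, and its columns $\varphi_j$ indexed by the projective line $X:=\F_p\cup\{\infty\}$.
Write $e(a):=\exp(2\pi\sqrt{-1}\,a/p)$.
For $j\in\F_p$, the entries of $\varphi_j$ are
\[
\varphi_j[0]=\sqrt{1/p},
\qquad
\varphi_j[s]=\sqrt{2/p}\;e(-sj)\quad\text{for each nonzero square }s.
\]
The last column $\varphi_\infty$ has a $1$ in row $0$ and zeros elsewhere.

All columns have unit norm, and $\langle\varphi_j,\varphi_\infty\rangle=1/\sqrt p$ for $j\in\F_p$.
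Gauss's formula~\cite[Chapter~6]{IR} states that $\sum_{y\in\F_p}e(ay^2)=\chi(a)\sqrt p$ for $a\neq0$ and $p\equiv1\bmod4$.
As each nonzero square has two square roots, distinct $j,k\in\F_p$ satisfy
\[
\langle\varphi_j,\varphi_k\rangle=\frac1p\sum_{y\in\F_p}e\big((k-j)y^2\big)=\frac{\chi(j-k)}{\sqrt p}.
\]
In summary,
\begin{equation}\label{eq_gram}
\Phi^*\Phi=I+\frac{C}{\sqrt p},
\qquad\text{where}\qquad
C[j,k]:=\begin{cases}
\chi(j-k)&\text{if }j,k\in\F_p,\\
1&\text{if exactly one of }j,k\text{ is }\infty,\\
0&\text{if }j=k=\infty.
\end{cases}
\end{equation}
The matrix $C$ is symmetric, with $0$ on the diagonal and $\pm1$ elsewhere.

We keep the terminology of~\cite{BMM}.

\begin{definition}
Each statement below is asserted for all sufficiently large primes $p\equiv1\bmod4$:
\begin{itemize}
\item[(a)]
$\operatorname{PaleyDiscrepancy}[\alpha,\beta]$: every $T\subseteq\F_p$ with $|T|>p^\alpha$ satisfies $|q(T)|<|T|^{2-\beta}$.
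\item[(b)]
$\operatorname{PaleyRIP}[\gamma,\eta]$: the Paley matrix has the $(p^\gamma,p^\eta)$-RIP.
\item[(c)]
$\operatorname{PaleyClique}[\tau]$: no clique of the Paley graph has more than $p^\tau$ vertices.
\end{itemize}
\end{definition}

The first of these is the subject of a folklore conjecture recorded by Chung~\cite[Conjecture~2.2]{Chung}.

\begin{conjecture}\label{conj_chung}
Every $\alpha>0$ admits a $\beta>0$ for which $\operatorname{PaleyDiscrepancy}[\alpha,\beta]$ holds.
\end{conjecture}

The theorem we reprove shows that any one instance of Conjecture~\ref{conj_chung} with $\alpha<1/2$ takes the Paley matrix past the bottleneck.

\begin{theorem}[{Bandeira, Mixon and Moreira~\cite[Theorem~2.3]{BMM}}]\label{thm_main}
The implications \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)} hold among the following statements:
\begin{itemize}
\item[(a)]
$\operatorname{PaleyDiscrepancy}[\alpha,\beta]$ holds for some $0<\alpha<1/2$ and $0<\beta<2$.
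\item[(b)]
For some $\gamma>1/2$ and $\tau<1/2$, $\operatorname{PaleyRIP}[\gamma,\tau-1/2+\epsilon]$ holds for all $\epsilon>0$.
\item[(c)]
For some $\tau<1/2$, $\operatorname{PaleyClique}[\tau+\epsilon]$ holds for all $\epsilon>0$.
\end{itemize}
\end{theorem}

More precisely, we will deduce from (a) that $\Phi$ has the $(p^\gamma,\sqrt3\,p^{\tau-1/2})$-RIP for all large $p$ whenever
\begin{equation}\label{eq_exponents}
\frac12<\gamma<\frac1{2-\beta}
\qquad\text{and}\qquad
\tau=\max\bigg\{\alpha,\frac{2-\beta}{2}\gamma\bigg\}.
\end{equation}
This contains the quantitative form of the theorem in~\cite{BMM}.
The proof there also requires $\gamma<1/(4\alpha)$, has the larger quantity $2\alpha/(2-\beta)$ in place of $\alpha$ in the formula for $\tau$ (after possibly decreasing $\beta$), and has a multiple of $\log p$ in place of $\sqrt3$.

Our contribution is the proof of (a)$\Rightarrow$(b), which occupies Section~\ref{sec_rip}.
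The other implication is already short, and we give it now.
The argument is essentially that of~\cite{BMM} and~\cite[Theorem~23]{BFMW}.

\begin{proof}[Proof of (b)$\Rightarrow$(c) in Theorem~\ref{thm_main}]
Take $\gamma$ and $\tau$ from (b).
It is enough to treat $0<\epsilon<1/2-\tau$.
If some clique has more than $p^{\tau+\epsilon}$ vertices, then it contains a clique $T$ with exactly $t:=\lfloor p^{\tau+\epsilon}\rfloor+1$ vertices.
Let $x$ be the indicator vector of $T\cup\{\infty\}$.
All off-diagonal entries of $C$ on this set equal $1$, so \eqref{eq_gram} gives
\[
\|\Phi x\|^2=\Big(1+\frac{t}{\sqrt p}\Big)\|x\|^2.
\]
For large $p$, the support of $x$ has size $t+1\leq\sqrt p+2\leq p^\gamma$.
Then (b) forces $t\leq p^{\tau+\epsilon}$, which contradicts the choice of $t$.
\end{proof}

\section{Small discrepancy implies the RIP}\label{sec_rip}

The product of the entries of $C$ around a triangle $\infty,j,k$ is $\chi(j-k)$.
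After a change of variable, the same is true with any point of $X$ in the role of $\infty$.

\begin{lemma}\label{lemma_inversion}
For each $i\in X$, there is a bijection $j\mapsto j'$ from $X\setminus\{i\}$ to $\F_p$ such that
\[
C[i,j]\,C[j,k]\,C[k,i]=\chi(j'-k')
\qquad\text{for all }j,k\in X\setminus\{i\}.
\]
\end{lemma}

\begin{proof}
If $i=\infty$, take $j'=j$.
Otherwise, take $j'=1/(j-i)$, with $\infty'=0$.
When $j,k\in\F_p$, the claim follows by applying $\chi$ to
\[
j'-k'=\frac{j-k}{(i-j)(k-i)}.
\]
When $j\in\F_p$ and $k=\infty$, both sides of the claim equal $\chi(j-i)$, and the case $j=\infty$, $k\in\F_p$ is symmetric.
When $j=k=\infty$, both sides vanish.
\end{proof}

With this lemma we can pass directly from discrepancy to restricted isometry.

\begin{proposition}\label{prop_rip}
If $|q(T)|\leq D$ for every $T\subseteq\F_p$ with $|T|\leq K$, then the Paley matrix has the $(K,\delta)$-RIP with $\delta=\sqrt{(K+2D)/p}$.
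\end{proposition}

\begin{proof}
Let $A$ be the principal submatrix of $C$ indexed by a nonempty set $S\subseteq X$ with $|S|\leq K$.
By \eqref{eq_gram} and the symmetry of $A$, it suffices to show that every eigenvalue of $A^2$ is at most $K+2D$.
Gershgorin's bound says that no eigenvalue of a matrix exceeds its largest absolute row sum in modulus (consider a coordinate of largest modulus in an eigenvector).
We therefore compute the absolute row sums of $A^2$.

Fix $i\in S$, take the bijection from Lemma~\ref{lemma_inversion}, and put
\[
T:=\big\{j':j\in S\setminus\{i\}\big\},
\qquad
d(b):=\sum_{a\in T}\chi(a-b).
\]
The diagonal entry in row $i$ is $A^2[i,i]=|S|-1$.
For $k\in S\setminus\{i\}$, we use $C[i,i]=0$ and $|C[k,i]|=1$ to write
\[
\big|A^2[i,k]\big|
=\bigg|\sum_{j\in S\setminus\{i\}}C[i,j]\,C[j,k]\,C[k,i]\bigg|
=|d(k')|.
\]
Split $T$ into $T_+:=\{b\in T:d(b)\geq0\}$ and $T_-:=T\setminus T_+$.
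Then
\[
\sum_{b\in T}|d(b)|
=\sum_{b\in T_+}\sum_{a\in T}\chi(a-b)-\sum_{b\in T_-}\sum_{a\in T}\chi(a-b)
=q(T_+)-q(T_-),
\]
because $\chi$ is even, so the terms with one variable in $T_+$ and the other in $T_-$ cancel.
Hence
\begin{equation}\label{eq_rowsum}
\sum_{k\in S}\big|A^2[i,k]\big|=|S|-1+q(T_+)-q(T_-).
\end{equation}
Both $T_+$ and $T_-$ are subsets of $\F_p$ with at most $K$ elements, so the right-hand side is at most $K+2D$.
\end{proof}

It remains to choose $K$ and $D$.

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem~\ref{thm_main}]
Decreasing $\beta$ only weakens the hypothesis, so we may assume $\beta\leq1$.
Let $p$ be large.
Using the trivial bound $|q(T)|\leq|T|^2$ when $|T|\leq p^\alpha$, and (a) otherwise, we have for every $K\geq1$ that
\begin{equation}\label{eq_D}
|q(T)|\leq D:=\max\{p^{2\alpha},K^{2-\beta}\}
\qquad\text{whenever }|T|\leq K.
\end{equation}
Choose $\gamma$ and $\tau$ as in \eqref{eq_exponents}, so that $\tau<1/2<\gamma$, and set $K=p^\gamma$.
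Then $K\leq D=p^{2\tau}$, and Proposition~\ref{prop_rip} shows that $\Phi$ has the $(p^\gamma,\sqrt3\,p^{\tau-1/2})$-RIP.
For each $\epsilon>0$ we have $\sqrt3\leq p^\epsilon$ once $p$ is large, which proves (b).
\end{proof}

Assuming $\beta\leq1$ loses none of the range \eqref{eq_exponents}, because (a) cannot hold with $\beta>1$; this was noted for $\alpha<1/4$ in~\cite{BMM}.
Indeed, suppose it did, and take $K=M+1$ in \eqref{eq_D}.
Then $D=o(p)$, so Proposition~\ref{prop_rip} gives the $(M+1,\delta)$-RIP with $\delta^2=1/2+o(1)$.
This is impossible, since the Gram matrix of any $M+1$ columns of $\Phi$ is real and singular.

\begin{thebibliography}{99}

\bibitem{Open}
A.~S.~Bandeira, D.~Dmitriev, K.~Lucca, P.~Nizi\'c-Nikolac, A.~R\"odder,
Randomstrasse101: Open problems of 2025,
arXiv:2603.29571 (2026).

\bibitem{BFMW}
A.~S.~Bandeira, M.~Fickus, D.~G.~Mixon, P.~Wong,
The road to deterministic matrices with the restricted isometry property,
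J.\ Fourier Anal.\ Appl.\ 19 (2013) 1123--1149; arXiv:1202.1234.

\bibitem{BMM}
A.~S.~Bandeira, D.~G.~Mixon, J.~Moreira,
A conditional construction of restricted isometries,
Int.\ Math.\ Res.\ Not.\ 2017, no.~2, 372--381; arXiv:1410.6457.

\bibitem{BDDW}
R.~Baraniuk, M.~Davenport, R.~DeVore, M.~Wakin,
A simple proof of the restricted isometry property for random matrices,
Constr.\ Approx.\ 28 (2008) 253--263.

\bibitem{BDFKK}
J.~Bourgain, S.~Dilworth, K.~Ford, S.~Konyagin, D.~Kutzarova,
Explicit constructions of RIP matrices and related problems,
Duke Math.\ J.\ 159 (2011) 145--185.

\bibitem{Candes}
E.~J.~Cand\`es,
The restricted isometry property and its implications for compressed sensing,
C.\ R.\ Math.\ Acad.\ Sci.\ Paris 346 (2008) 589--592.

\bibitem{Chung}
F.~R.~K.~Chung,
Several generalizations of Weil sums,
J.\ Number Theory 49 (1994) 95--106.

\bibitem{IR}
K.~Ireland, M.~Rosen,
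A Classical Introduction to Modern Number Theory,
2nd ed., Springer, 1990.

\bibitem{KM}
C.~K\"ummerle, D.~G.~Mixon,
Explicit restricted isometries with $k=m^{2/3-o(1)}$,
arXiv:2611.14475 (2026).

\bibitem{Nikiforov}
V.~Nikiforov,
Cut-norms and spectra of matrices,
arXiv:0912.0336 (2009).

\bibitem{Satake}
S.~Satake,
On the restricted isometry property of the Paley matrix,
arXiv:2011.02907 (2020).

\bibitem{Taylor}
D.~E.~Taylor,
Regular 2-graphs,
Proc.\ London Math.\ Soc.\ (3) 35 (1977) 257--274.

\end{thebibliography}

\end{document}
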